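\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,tikz}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\baselinestretch}{1.15}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\begin{document}

\begin{center}
{\LARGE\bf Compatible Matchings via Odd Degrees}\\[3ex]
Claude. Autonomous unpublished manuscript\\[4ex]
\begin{minipage}{12cm}
\small
\textbf{Abstract:}
This paper gives a short proof of a theorem of Aichholzer et al.: any non-crossing perfect matching of $2n$ points in general position can be turned into any other in at most $2\ceil{\log_2 n}$ steps, where consecutive matchings do not cross each other. The difficulty is to remove, in one step, all the edges that cross a given line. We first ask only for a graph in which every degree is odd, and find one in a triangulation. We then observe that the shortest such graph is a perfect matching. The proof needs no segment extensions, dual graphs or theorems about matchings in polygons.
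\end{minipage}
\end{center}

\section{Introduction}

Let $S$ be a set of $2n$ points in the plane in \emph{general position}, meaning that no line contains three of them. A \emph{graph on} $S$ is a set of closed segments, called \emph{edges}, with endpoints in $S$. Two distinct edges \emph{cross} if they share a point that is not an endpoint of both; by general position they then meet transversally at a point interior to both. A graph with no such pair of edges is \emph{non-crossing}. A \emph{perfect matching} of $S$ is a non-crossing graph in which each point of $S$ has degree one. Two graphs on $S$ are \emph{compatible} if their union is non-crossing. They may have edges in common.

A \emph{transformation of length} $k$ from $M_0$ to $M_k$ is a sequence $M_0,M_1,\dots,M_k$ of perfect matchings of $S$ in which consecutive terms are compatible. Houle et al.~\cite{HHNR} showed that any two perfect matchings of $S$ are joined by a transformation of linear length, and Aichholzer et al.~\cite{CGM} reduced the length to $2\ceil{\log_2 n}$. Their proof halves the point set recursively, and rests on the following statement: if a line has an even number of points of $S$ on each side and none on it, then every perfect matching is compatible with one that misses the line.

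Our contribution is a simpler proof of this statement, and hence of the theorem. We relax `every degree is one' to `every degree is odd', and minimise the total edge length. Section~\ref{sec:Tools} proves the two elementary facts that this requires, and Section~\ref{sec:Transforming} proves the theorem. We take for granted only that a non-crossing graph extends to a triangulation, and that a convex polygon properly contained in a triangle has a smaller perimeter than the triangle.

\subsection{Related Work}

Aichholzer et al.~\cite{CGM} prove the above statement in two ways. The first extends the segments by rays to obtain a convex subdivision of a halfplane. It then shows that the dual multigraph is connected, distributes the points among the cells by a theorem on even orientations, and matches the points in each cell. The second thickens the segments and attaches them to the line by infinitesimal corridors, so as to apply a result of Abellanas et al.~\cite{AGHTU} on matching the reflex vertices of a simple polygon. We replace these constructions by one local exchange of edges between points of $S$. The halving recursion is that of~\cite{CGM}, although we do without a canonical matching.

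Razen~\cite{Razen} showed that $\Omega(\log n/\log\log n)$ steps are sometimes necessary. For red--blue matchings, Aloupis et al.~\cite{ABLS} proved that a transformation always exists, and Aichholzer et al.~\cite{ABHPV} obtained one of linear length. These two papers build on the polygon method and the subdivision method, respectively.

The ingredients of our proof are known, although we are not aware that they have been combined for this purpose. Adding paths modulo~$2$ is the standard construction of a $T$-join~\cite{EJ}, and Christiansen et al.~\cite{CKPR} use it to meet parity constraints in non-crossing graphs. Replacing a corner by a convex chain is a familiar operation, used for example by Hoffmann and T\'oth~\cite{HT} and by Akitaya et al.~\cite{AINSTW}. Minimising length is the folklore way to obtain a non-crossing matching. Finally, our argument is a geometric analogue of a known proof of the theorem of Sumner~\cite{Sumner} and Las Vergnas~\cite{LV} that connected claw-free graphs of even order have perfect matchings, in which one takes a smallest spanning subgraph with all degrees odd.

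\section{Tools}
\label{sec:Tools}

Rotate the plane so that the points of $S$ have distinct $x$-coordinates. An \emph{even cut} is a vertical line that misses $S$ and has a positive even number of points of $S$ on each side. The \emph{sum} of some graphs on $S$ consists of the edges that belong to an odd number of them. In a sum, degrees add modulo~$2$.

\subsection{Odd Degrees}

Recall that when $|S|\geq3$, every non-crossing graph on $S$ is contained in a \emph{triangulation} of $S$: a non-crossing graph that divides the convex hull of $S$ into triangles, each of which meets $S$ exactly in its corners \cite[Section~9.1]{BCKO}.

\begin{lemma}
\label{lem:Odd}
Let $M$ be a perfect matching of $S$, and let $t$ be an even cut. Then some graph on $S$ is compatible with $M$, misses $t$, and has odd degree at every point of $S$.
\end{lemma}

\begin{proof}
Extend $M$ to a triangulation $T$, and let $r$ be the leftmost point of $S$. Every other point $p\in S$ has a neighbour in $T$ to its left, since the segment from $p$ to $r$ starts in a triangle with corner $p$, and this triangle has a corner to the left of $p$. So from each $p\neq r$ on the left of $t$, walking leftwards in $T$ gives a path to $r$ that misses $t$. Each such $p$ is an end of exactly one of these paths, and $r$ is an end of an odd number of them. Hence their sum has odd degree at every point on the left of $t$. Do the same on the right of $t$, walking rightwards. The union of the two sums is contained in $T$, and is therefore compatible with $M$.
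\end{proof}

\subsection{Shortcuts}

The second tool pulls a path of two edges taut; see Figure~\ref{fig:Shortcut}.

\begin{lemma}
\label{lem:Shortcut}
Let $va$ and $vb$ be distinct edges of a non-crossing graph $G$ on $S$, such that no edge of $G$ at $v$ enters the interior of the triangle $\Delta=avb$. Then $\Delta$ contains a path $Q$ from $a$ to $b$, with vertices in $S\setminus\{v\}$, that is compatible with $G$ and has length less than $|va|+|vb|$.
\end{lemma}

\begin{proof}
Let $K$ be the convex hull of $(S\cap\Delta)\setminus\{v\}$. If $K=ab$ then let $Q$ be the edge $ab$. Otherwise $ab$ is a side of the polygon $K$, and we let $Q$ be the rest of its boundary. The bound on the length follows from the triangle inequality in the first case, and by comparing the perimeters of $K$ and $\Delta$ in the second.

Suppose that an edge $e$ of $G$ crosses an edge of $Q$. Near the crossing, $e$ has a point in the interior of $\Delta$ and outside $K$. In particular, $e$ is not incident to $v$. Since $e$ crosses neither $va$ nor $vb$, each end of the segment $e\cap\Delta$ lies on $ab$ or in $S\setminus\{v\}$. Thus both ends are in $K$, and so $e\cap\Delta\subseteq K$, a contradiction.
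\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (v) at (0,0);
\coordinate (a) at (-2,2.4);
\coordinate (b) at (2,2.4);
\coordinate (p) at (-0.5,1.3);
\coordinate (q) at (0.6,1.45);
\coordinate (pp) at (-0.9,3);
\coordinate (qq) at (0.9,2.9);
\fill[black!12] (a)--(p)--(q)--(b)--cycle;
\draw[dotted] (a)--(b);
\draw[thick] (a)--(v)--(b) (p)--(pp) (q)--(qq);
\draw[very thick,dashed] (a)--(p)--(q)--(b);
\foreach \z in {v,a,b,p,q,pp,qq} {\fill (\z) circle (1.8pt);}
\node[below] at (v) {$v$};
\node[left] at (a) {$a$};
\node[right] at (b) {$b$};
\node at (0,1.95) {$K$};
\node at (0.05,1.05) {$Q$};
\end{tikzpicture}
\caption{The shortcut $Q$ (dashed) crosses no edge of $G$ (solid).}
\label{fig:Shortcut}
\end{figure}

\section{Transforming Matchings}
\label{sec:Transforming}

We now prove the theorem of Aichholzer et al.~\cite{CGM}.

\begin{theorem}
\label{thm:Transform}
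Any two perfect matchings of a set $S$ of $2n$ points in general position are joined by a transformation of length at most $2\ceil{\log_2n}$.
\end{theorem}

The next lemma is the statement from~\cite{CGM} discussed in the introduction.

\begin{lemma}
\label{lem:Cut}
Let $M$ be a perfect matching of $S$, and let $t$ be an even cut. Then some perfect matching of $S$ is compatible with $M$ and misses $t$.
\end{lemma}

\begin{proof}
Among the finitely many graphs with the three properties in Lemma~\ref{lem:Odd}, let $F$ have the least total edge length. It suffices to show that every degree in $F$ is one.

Otherwise some point $v$ has degree at least three, and its edges in $F$ divide the full angle at $v$ into at least three sectors. At most one sector has angle $\pi$ or more, and at most one is entered by the edge of $M$ at $v$. So some sector is of neither kind. Let $va$ and $vb$ be the edges that bound it, and let $Q$ be the path given by Lemma~\ref{lem:Shortcut} with $G=M\cup F$.

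Let $F'$ be the sum of $F$ and the cycle $Q\cup\{va,vb\}$. Adding a cycle keeps every degree odd. Moreover,
$$F'\subseteq (F\setminus\{va,vb\})\cup Q,$$
so $F'$ is compatible with $M$ and is shorter than $F$. Finally, $F'$ misses $t$, because $Q$ lies in the triangle $avb$, whose corners are all on one side of $t$. This contradicts the choice of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Transform}]
We show by induction on $k$ that if $1\leq n\leq2^k$, then any perfect matchings $M$ and $M'$ of $S$ are joined by a transformation of length exactly $2k$. If $n=1$ then $M=M'$, and a constant sequence suffices. This covers the case $k=0$.

Now let $n\geq2$, and let $t$ be an even cut with $2\floor{n/2}$ points on its left. By Lemma~\ref{lem:Cut}, there are perfect matchings $N$ and $N'$ that miss $t$ and are compatible with $M$ and $M'$, respectively. Since $\ceil{n/2}\leq2^{k-1}$, on each side of $t$ the part of $N$ can be transformed into the part of $N'$ in exactly $2k-2$ steps. Edges on opposite sides of $t$ do not cross, so the termwise union of these two sequences is a transformation from $N$ to $N'$. Placing $M$ before it and $M'$ after it gives a transformation of length $2k$. Taking $k=\ceil{\log_2n}$ completes the proof.
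\end{proof}

\end{document}
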